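\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\dP}{\check{\mathbb P}^2}
\newcommand{\sO}{\mathcal O}
\newcommand{\hV}{\widehat V}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{char}

\begin{document}
\title{Tropes, polars and tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent MSC: 14H40 (primary), 14K25, 14J26 (secondary)

\begin{abstract}
Let $C$ be a smooth plane quartic in characteristic other than $2$, and let
$Z\subset\PP^6$ consist of its $28$ odd theta characteristics. We give a short
proof, uniform in the characteristic, of the following theorem of Fryers and
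Shepherd-Barron (Theorem~\ref{main}).
\begin{enumerate}
\item[(1)] The quadrics containing $Z$ cut out a normal del Pezzo surface $S$
of degree $2$, whose index is $2$ in characteristic $3$ and $1$ otherwise.
\item[(2)] Exactly one curve in $|-6K_S|$ is singular at all the points of
$Z$, and its normalization is $C$.
\end{enumerate}
\end{abstract}

This is the theorem on tropes in \S3 of \cite{FS}. The proof given there
starts from the ramification curve $R$ of the canonical map of the trope $X$
and studies it by way of the dual curve of $C$. It uses Andreotti's analysis
of the branch locus, a description of the singularities of $R$ at bitangents
and hyperflexes, and a discussion of inseparability, in the course of which
the quartics with inseparable tangent map are classified and the Pl\"ucker
formulae are worked out. It also quotes a structure theorem for $X$.

None of this is needed. The trope is a sextic $F=0$ in $\PP(1,1,1,2)$, and we
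\emph{define} $S$ to be its polar $\partial F/\partial w=0$. Then $R=X\cap S$
is a complete intersection, of degree $24$ and arithmetic genus $31$. The
tangent line at $p\in C$, with divisor $2p+q+r$, gives the point
$\{p+q,\,p+r\}$ of $R$, and $p$ is recovered as the common part of these two
divisors. So $C$ normalizes $R$, and the equality $31-3=28$ leaves no room for
singularities outside $Z$. Flexes and bitangents are never examined.

The sextic model of $X$ is known over $\mathbb C$ from Dolgachev and Ortland
\cite[Ch.~IX]{DO}; see \cite{ACPS} for explicit equations. We prove it in \S1
by the argument of van Geemen and Zhao \cite[\S1]{GZ}, with a conductor
computation in place of the embedding theorem for Kummer varieties. That the
Gauss map ramifies where $D$ and $K_C-D$ share a point is also known over
$\mathbb C$ \cite[Lemma~4.2]{J}. Three ideas are taken from \cite{FS}: the
equation of $S$, which appears there at the end of the proof; the deduction of
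normality from smoothness along $R$; and the use of intersection numbers for
uniqueness. The simplification lies in starting from the polar and in
Lemmas~\ref{param} and~\ref{genus}. These also correct the description of $R$
in \cite{FS} (Remark~\ref{compare}).

\section{The trope as a sextic}

\emph{Throughout, the ground field $k$ has characteristic different from $2$.}

Let $C$ be a non-hyperelliptic curve of genus $3$, embedded canonically as a
plane quartic $f=0$, and let $\dP$ be the dual plane. Every construction below
can be made over $k$ and every assertion can be checked over $\overline k$, so
we take $k$ to be algebraically closed.

Let $\Theta\subset Y=\Pic^2_C$ be the divisor of effective classes and let
$\iota$ be the involution $D\mapsto K_C-D$. We use the following standard
facts.
\begin{enumerate}
\item[(a)] The Abel map identifies the symmetric square of $C$ with $\Theta$,
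which is therefore smooth. The Gauss map $\gamma:\Theta\to\dP$ takes a divisor
to the line that it spans, and
$\omega_\Theta\cong\sO_\Theta(\Theta)\cong\gamma^*\sO(1)$ \cite{A,Mi}.
\item[(b)] $\Theta$ is ample and $\Theta^3=6$. For $n\ge1$ we have
$h^0(Y,\sO(n\Theta))=n^3$ and $H^1(Y,\sO(n\Theta))=0$. The system $|2\Theta|$
defines an $\iota$-invariant morphism $Y\to\PP^7$ \cite{MAV,MEq}.
\item[(c)] $C$ has exactly $28$ odd theta characteristics \cite{MTh}.
\end{enumerate}

Since $h^0(D)=1$ for all $D\in\Theta$, the odd theta characteristics are
precisely the fixed points of $\iota$ on $\Theta$. At each of them $\iota$
acts as $-1$ on the tangent space. Let $\pi:\Theta\to X=\Theta/\iota$ be the
quotient and $Z\subset X$ the image of the fixed points. Then $X$ has ordinary
double points at $Z$, and $\pi$ is \'etale over $X-Z$. The surface $X$ is the
\emph{trope}. It maps to the hyperplane $H\cong\PP^6$ of $\PP^7$ that
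corresponds to the divisor $2\Theta$.

By (a) and (b), $\gamma$ is finite of degree $6$. As $D$ and $\iota D$ span
the same line, $\gamma=\alpha\circ\pi$, where $\alpha:X\to\dP$ is finite of
degree $3$.

Put $\hV=\Proj k[x,y,z,w]$, the variables having weights $1,1,1,2$. The forms
of weight $2$ embed $\hV$ in $\PP^6$ as the cone over the Veronese surface,
with vertex $v=(0:0:0:1)$. This cone is Cohen--Macaulay, has degree $4$ and is
cut out by quadrics, and the forms of weight $2d$ are the restrictions of the
forms of degree $d$ on $\PP^6$. We write $\sO(n)$ for the sheaf of weight $n$,
so that $\sO(2)$ is the hyperplane bundle. The threefold $\hV-v$ is smooth,
$\sO(1)$ is invertible on it, and its canonical sheaf is $\sO(-5)$.

\begin{proposition}\label{sextic}
In suitable coordinates on $H$, the morphism $X\to H$ is an isomorphism onto a
surface in $\hV-v$ with equation
\[
F=w^3+f_2w^2+f_4w+f_6=0,
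\]
where $f_i$ is a form of degree $i$ in $x,y,z$, and $\alpha$ is the projection
from $v$.
\end{proposition}

\begin{proof}
By (a), (b) and the sequence
\[
0\to\sO_Y(\Theta)\to\sO_Y(2\Theta)\to\gamma^*\sO(2)\to0,
\]
the linear forms on $H$ are identified with the $7$-dimensional space
$H^0(\Theta,\gamma^*\sO(2))$. Let $x,y,z$ be coordinates on $\dP$. Their six
quadratic monomials remain independent on $\Theta$ and have no common zero
there. Complete them to a basis by a section $w$. Then $X\to H$ is a finite
morphism $\phi$ onto a surface $X'\subset\hV-v$, and its composite with the
projection from $v$ is $\alpha$.

Since $v\notin X'$, the irreducible equation $F$ of $X'$ can be taken monic in
$w$. Its degree in $w$ is the degree of $X'\to\dP$, so it divides $3$. It is
not $1$, because $w$ is not a quadratic form in $x,y,z$. So $F$ is as stated,
and $\phi$ is birational, hence the normalization of $X'$.

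For the normalization of a Gorenstein surface one has
$\phi^*K_{X'}\sim K_X+E$, where the conductor divisor $E$ is effective and is
zero only if $X'$ is regular in codimension $1$ \cite[\S2]{R}. Here
$\omega_{X'}=\sO(6-5)$ by adjunction, and
$\pi^*K_X\sim K_\Theta\sim\gamma^*\sO(1)$. So $\pi^*E\sim0$, and $E=0$. Thus
the hypersurface $X'$ is normal and $\phi$ is an isomorphism.
\end{proof}

In particular $X$ is a cubic section of $\hV$, and the quadrics that contain
$X$ cut out $\hV$. So $\hV$ and $v$ are the cone and vertex of \cite{FS}.

\section{The polar of the trope}

A normal projective surface $S$ is \emph{del Pezzo} if $-rK_S$ is an ample
Cartier divisor for some $r\ge1$. The least such $r$ is its \emph{index}, and
$K_S^2$ is its \emph{degree}. (In degree $2$ and index $2$ the name is
reserved in \cite{FS} for normal quadric sections of $\hV$ through $v$. The
surface of index $2$ below is of this kind.)

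Define $S\subset\hV$ by the equation
\[
F_w=3w^2+2f_2w+f_4=0,
\]
and let $R$ be the scheme $X\cap S$.

\begin{theorem}[Fryers and Shepherd-Barron]\label{main}\leavevmode
\begin{enumerate}
\item[(i)] The quadrics of $H$ that contain $Z$ cut out $S$. This is a normal
del Pezzo surface of degree $2$, and its embedding in $H$ is given by the
complete system $|-2K_S|$.
\item[(ii)] When $\ch k\ne3$, the surface $S$ misses $v$ and has index $1$.
\item[(iii)] When $\ch k=3$, it passes through $v$ and has index $2$.
\item[(iv)] $R$ is an integral curve with normalization $C$. It is the only
member of $|-6K_S|$ that is singular at every point of $Z$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.}
The morphism $\alpha$ is \'etale exactly where $F_w\ne0$. Over a line that
meets $C$ in four distinct points, $X$ has three points, one for each way of
splitting the four into pairs, and so the cubic $F$ has three simple roots.
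Hence $F_w$ does not vanish identically on $X$. So $R$ is a curve, a complete
intersection in $\hV-v$, and its degree in $H$ is $4\cdot3\cdot2=24$.

At a point of $Z$, in affine coordinates on $\hV-v$, the function $F$ vanishes
to order $2$ and has non-degenerate quadratic part. So $F_w$ vanishes there
and has non-zero linear part. Therefore
\begin{equation}\label{atZ}
\text{$Z\subset R$, and at each point of $Z$, $S$ is smooth and $R$ is
singular.}
\end{equation}

\begin{lemma}\label{param}
$R$ is integral and there is a birational morphism $\nu:C\to R$.
\end{lemma}

\begin{proof}
Let $K=k(C)$ and let $p\in C(K)$ be the generic point. Over $\overline K$ the
tangent line at $p$ cuts out a divisor $2p+q+r$. We have $q\ne r$, since
otherwise $p+q$ would be one of the $28$ odd theta characteristics, and $p$
would be a $k$-point. (We allow $q$ or $r$ to equal $p$.) So $q$ and $r$ are
separable over $K$, and the divisors
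\[
D=p+q,\qquad \iota D=p+r
\]
are distinct and form a Galois-stable pair. Thus $\pi(D)$ is a $K$-point of
$X-Z$. It extends to a morphism $\nu:C\to X$.

Let $L\subset K$ be the function field of $\nu(C)$. As $\pi$ is \'etale over
$X-Z$, the divisors $D$ and $\iota D$ are defined over the separable closure
of $L$ and are permuted by its Galois group. Their greatest common divisor is
therefore defined over $L$. But this divisor is $p$. So $L=K$, and $\nu$ is
birational onto its image.

Next, embed $C$ in $\Theta$, over $\overline K$, by $t\mapsto t+q$. On this
curve $\gamma$ is the projection from $q$, whose fibre through $p$ is $2p+r$.
So $\gamma$ is not \'etale at $D$. Since $\pi$ is \'etale at $D$, it follows
that $\alpha$ is not \'etale at $\pi(D)$. That is, $\nu(C)\subset R$.

Finally, $\alpha\circ\nu$ takes a point to its tangent line. It is given by
the partial derivatives of $f$, which are cubics without a common zero on $C$.
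So $\nu^*\sO(1)$ has degree $12$, and $\nu(C)$ has degree $24$ in $H$. This is
the degree of $R$, so $R$ is irreducible and generically reduced. A complete
intersection has no embedded points, so $R$ is integral and equals $\nu(C)$.
\end{proof}

\begin{lemma}\label{genus}
$R$ is smooth outside $Z$.
\end{lemma}

\begin{proof}
By adjunction $\omega_R=\sO_R(6+4-5)$, which has degree $5\cdot12=60$. So
$p_a(R)=31$, while the normalization of $R$ has genus $3$. Each singular point
contributes at least $1$ to the difference, which is $28$, and by \eqref{atZ}
the set $Z$ already supplies $28$ singular points.
\end{proof}

Since $R$ is a Cartier divisor on $S$, Lemma~\ref{genus} and \eqref{atZ} show
that $S$ is smooth along all of $R$. This divisor is ample, so it meets every
curve on $S$, and the singular locus of $S$ is finite. Also $S$ is
Cohen--Macaulay, being a Cartier divisor on $\hV$, so it is normal by Serre's
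criterion. Every component of $S$ meets $X$ in a curve, and so contains $R$.
Hence there is only one component.

By adjunction $K_S$ is the class of $\sO(4-5)$ on $S-v$. So $-2K_S$ is the
hyperplane class, $R\in|-6K_S|$, and $K_S^2=\frac14\deg S=2$. The hyperplanes
cut out the complete system $|-2K_S|$, because the ideal sheaf of $S$ in $\hV$
is $\sO(-4)$ and $H^0(\hV,\sO(-2))=H^1(\hV,\sO(-2))=0$.

Now suppose that $G\in|-2dK_S|$ has multiplicity at least $m$ at each point of
$Z$. If $G$ does not contain $R$ then, by \eqref{atZ},
\begin{equation}\label{bezout}
24d=G\cdot R\ge28\cdot2m.
\end{equation}
This inequality is false for $(d,m)=(2,1)$ and for $(d,m)=(3,2)$, so in both
cases $G$ contains $R$.

In the first case that is impossible, since $G$ has degree $16$ and $R$ has
degree $24$. So every quadric through $Z$ contains $S$. Conversely, $S$
contains $Z$ and is cut out by quadrics, namely $F_w$ and those that define
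$\hV$. This proves (i). In the second case $G$ and $R$ have the same degree,
so $G=R$. With Lemma~\ref{param}, this proves (iv).

It remains to look at $v$, where $F_w$ takes the value $3$. If $\ch k\ne3$
then $v\notin S$, so $K_S$ is Cartier, which gives (ii). If $\ch k=3$ then
$v\in S$ and $F_w=2f_2w+f_4$. The forms $f_2$ and $f_4$ have a common zero in
$\dP$, and the generator of the cone over that point is a line on $S$. As
$-2K_S$ has degree $1$ on this line, $K_S$ is not Cartier. This gives (iii),
and Theorem~\ref{main} is proved.\qed

\begin{remark}\label{compare}
Over a tangent line with divisor $2p+q+r$, where $p,q,r$ are distinct, $X$ has
two points,
\[
\{p+q,\,p+r\}\qquad\text{and}\qquad\{2p,\,q+r\}.
\]
By Lemma~\ref{param} the first is the ramification point. In \cite{FS} the
curve $R$ is described as the locus of the second, that is, as the image of
the diagonal $\{2p\}\subset\Theta$. That curve also lies over the dual of $C$.
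However, it meets $Z$ only at points $2p$ with $4p\sim K_C$, so it misses $Z$
when $C$ has no hyperflex, whereas $R$ always contains $Z$. The statement of
the theorem is unaffected.
\end{remark}

\begin{remark}
For the Fermat quartic in characteristic $3$ every point is a flex, and
$\alpha\circ\nu$ is the Frobenius, so that biduality fails.
Lemma~\ref{param} covers this curve along with all the others, because it
recovers $p$ from the pair $\{D,\iota D\}$ and not from the tangent line.
\end{remark}

\end{document}
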